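\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[A short derivation of nonlinear Gibbs measures]{A short derivation of nonlinear Gibbs measures, without entropy}
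\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in full abstract generality, of the theorem of Lewin, Nam and Rougerie that nonlinear Gibbs measures are high-temperature mean-field limits of bosonic Gibbs states. As in recent work of Liang on the torus, the free state is written as a Gaussian mixture of coherent states. The interacting state is then controlled by a Berezin--Lieb inequality with a trace-norm remainder, which we obtain by completing a square and applying the Golden--Thompson inequality. No entropy, de Finetti theorem or perturbative expansion is needed. Contact interactions in one dimension are covered and, beyond the trace-class case, the original smoothness assumption on the interaction is removed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
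\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A nonlinear Gibbs measure describes a classical field at thermal equilibrium. Given a one-body operator $h>0$ on a Hilbert space $\gH$ and a two-body interaction $w\geq0$, it takes the form
$$d\mu(u)=z_r^{-1}e^{-F(u)}\,d\mu_0(u),\qquad F(u)=\tfrac12\ps{u\otimes u,w\,u\otimes u},$$
where $\mu_0$ is the Gaussian measure with covariance $h^{-1}$. The best known example comes from the defocusing cubic Schr\"odinger equation in one dimension~\cite{LRS,Bourgain}. Lewin, Nam and Rougerie~\cite{LNR15} derived these measures from many-body quantum mechanics. The aim of this paper is to give a simpler proof of their result.

\subsubsection*{The mean-field limit}
Let $\Gamma_{\lambda,T}$ be the grand-canonical Gibbs state of bosons with one-body energy $h$ and interaction $\lambda w$ at temperature $T$, and let $Z_\lambda(T)$ be its partition function. Assume that $\tr h^{-1}$ and $\tr(w\,h^{-1}\otimes h^{-1})$ are finite. The main theorem of~\cite{LNR15} says that, when $T\to\infty$ and $\lambda T\to1$,
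\begin{equation}\label{eq:intro}
\boxed{\frac{Z_\lambda(T)}{Z_0(T)}\to z_r,\qquad \frac{k!}{T^k}\Gamma^{(k)}_{\lambda,T}\to\int\proj{u^{\otimes k}}\,d\mu(u),}
\end{equation}
where the density matrices converge in trace norm, and that $\mu$ is the de Finetti measure of $\Gamma_{\lambda,T}$. A companion theorem gives the same conclusions for $k=1$, in the Schatten class $\gS^p$, when $\tr h^{-p}<\infty$ for some $p>1$ and $w$ is smoothing. We prove both theorems, and the second one without the smoothing hypothesis.

\subsubsection*{Earlier proofs}
The argument of~\cite{LNR15} is variational. A de Finetti measure is constructed along a subsequence, and it is identified by means of the monotonicity of the quantum relative entropy and of a trial state built on finitely many modes. The strong convergence in~\eqref{eq:intro} takes a second run of the argument, on states weighted by powers of the particle number. The case $p>1$ takes an additional localization of the interaction. This method was developed further in~\cite{LNR18,LNR21}. For interactions given by a potential, Fr\"ohlich, Knowles, Schlein and Sohinger found other proofs, by Borel summation~\cite{FKSS17} and by functional integrals~\cite{FKSS22}.

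The simplest method that we know of, and the closest to ours, is the upper-symbol approach of Liang~\cite{Liang1,Liang2} to renormalized interactions on the torus in dimensions two and three (see~\cite{Lu,DNR} for related uses of mixtures of coherent states). Three ingredients of our proof are in~\cite[Sec.~3]{Liang1}: the exact coherent-state representation of the free state, its combination with the Golden--Thompson inequality to bound $Z_\lambda(T)$ from above, and the comparison operator $\sigma$ below. For the opposite bound, Liang uses Gibbs' variational principle and a Berezin--Lieb inequality for the relative entropy, which is again an instance of monotonicity. His estimates also use that the interaction is built from commuting multiplication operators and that the heat kernel is positive. Neither property is available for the abstract pair $(h,w)$ of~\cite{LNR15}.

\subsubsection*{Strategy of proof: a two-sided inequality}
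Write the free state as $\Gamma_{0,T}=\E\proj{\xi}$ with a random coherent state $\xi$. Let $V$ be the many-body interaction divided by $T$, and set
$$\rho=\frac{Z_\lambda(T)}{Z_0(T)}\,\Gamma_{\lambda,T},\qquad \sigma=\E\Big[e^{-\ps{\xi,V\xi}}\proj{\xi}\Big].$$
The proof is summarized by the two bounds
\begin{equation}\label{eq:sandwich}
\boxed{\E\, e^{-\ps{\xi,V\xi}}+\frac14\|\rho-\sigma\|_1^2\;\leq\;\frac{Z_\lambda(T)}{Z_0(T)}\;\leq\;\E\ps{\xi,e^{-V}\xi}.}
\end{equation}
The second one is the Golden--Thompson inequality. We apply it after lowering $w$ to an operator of finite rank, for which the variance of $V$ in the state $\xi$ is explicit and small. The two expectations in~\eqref{eq:sandwich} are then both close to $z_r$. This gives at once the limit of the partition function and $\|\rho-\sigma\|_1\to0$, so that observables can be computed in the explicit operator $\sigma$.

The first bound in~\eqref{eq:sandwich} does the work usually done by the variational principle, the monotonicity of the relative entropy and Pinsker's inequality, and it could be deduced from them. Our point is that it has a direct proof of a few lines. This proof and the finite-rank lowering, which handles arbitrary unbounded operators $w$, are what we add to Liang's scheme. Apart from basic spectral theory, the only result quoted without proof is the Golden--Thompson inequality for a bounded perturbation. For the one-particle density matrix when $p>1$, we include a shortened version of the Feynman--Hellmann argument of~\cite{LNR15}.

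\subsubsection*{Organization of the paper}
Sections~\ref{sec:Fock} and~\ref{sec:free} fix the notation and contain two standard computations with coherent states. The theorems are stated in Section~\ref{sec:statements}. The first bound in~\eqref{eq:sandwich} is established in Section~\ref{sec:BL}, and the theorems are deduced from it in Section~\ref{sec:proofs}. Appendix~\ref{sec:contact}, which is not needed for the theorems, extends the result to the delta potential, a quadratic form that is not an operator.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fock space and coherent states}\label{sec:Fock}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Hilbert spaces are separable and scalar products are antilinear on the left. The norm of the Schatten class $\gS^p$ is $\|\cdot\|_p$. For a self-adjoint operator $A$ bounded from below, $\cQ(A)$ is its form domain and $\ps{x,Ax}$ its quadratic form. Sums and inequalities are meant in the sense of forms.

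\subsubsection*{Assumptions}
Let $h>0$ be self-adjoint on $\gH$, with an orthonormal basis of eigenvectors $(u_j)$ and eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$. Let $P_K$ be the projection onto the span of $u_1,\dots,u_K$. The vectors $e_{ii}=u_i\otimes u_i$ and $e_{ij}=(u_i\otimes u_j+u_j\otimes u_i)/\sqrt2$, $i<j$, form an orthonormal basis of $\gH\otimes_s\gH$. Let $w\geq0$ be self-adjoint on $\gH\otimes_s\gH$. We assume throughout that, for some $1\leq p<\infty$,
\begin{equation}\label{eq:hyp}
\boxed{\tr h^{-p}<\infty,\qquad \tr\big(w\,h^{-1}\otimes h^{-1}\big):=\sum_{i\leq j}\frac{\ps{e_{ij},w\,e_{ij}}}{\lambda_i\lambda_j}<\infty.}
\end{equation}
In particular every $e_{ij}$ belongs to $\cQ(w)$.

\subsubsection*{Gibbs states and density matrices}
On the Fock space $\cF(\gH)=\bigoplus_{n\geq0}\bigotimes_s^n\gH$, let
$$\bH_0=\dG(h)=\bigoplus_{n}\sum_{i=1}^nh_i,\qquad \bW=\bigoplus_{n}\sum_{1\leq i<j\leq n}w_{ij},\qquad \bH_\lambda=\bH_0+\lambda\bW.$$
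The form of $\bW$ on the $n$-particle sector is $\binom n2\|(w^{1/2}\otimes1)\Psi\|^2$. For $\lambda\geq0$, the form of $\bH_\lambda$ is thus closed and densely defined. We set
$$Z_\lambda(T)=\tr e^{-\bH_\lambda/T},\qquad \Gamma_{\lambda,T}=Z_\lambda(T)^{-1}e^{-\bH_\lambda/T}.$$
If $G$ is a trace-class operator on $\cF(\gH)$, we call $G_n$ its diagonal block in the $n$-particle sector. Its $k$-particle density matrix is the sum of partial traces
\begin{equation}\label{eq:DM}
G^{(k)}=\sum_{n\geq k}\binom nk\tr_{k+1\to n}G_n.
\end{equation}

\subsubsection*{Two trace inequalities}
Let $A$ and $A'$ be self-adjoint, with $\tr e^{-A}<\infty$. The min-max principle gives
\begin{equation}\label{eq:minmax}
\tr e^{-A'}\leq\tr e^{-A}\qquad\text{if }A'\geq A.
\end{equation}
The Golden--Thompson inequality (\cite{Golden,Thompson}; see~\cite[Ch.~8]{Simon} for infinite dimensions) states that
\begin{equation}\label{eq:GT}
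\tr e^{-A+B}\leq\tr\big(e^{-A}e^{B}\big)\qquad\text{if $B$ is bounded and self-adjoint.}
\end{equation}

\subsubsection*{Coherent states}
For $f=\sum_jf_ju_j\in\gH$, the coherent state is the unit vector
$$\xi(f)=e^{-\|f\|^2/2}\bigoplus_{n\geq0}\frac{f^{\otimes n}}{\sqrt{n!}}.$$
It satisfies $a_j\xi(f)=f_j\xi(f)$, where $a_j$ is the annihilation operator of the mode $u_j$. Summing the exponential series gives
\begin{equation}\label{eq:coh}
|\ps{\xi(f),\xi(g)}|^2=e^{-\|f-g\|^2},\qquad k!\,\big(\proj{\xi(f)}\big)^{(k)}=\proj{f^{\otimes k}}.
\end{equation}

\begin{lemma}[\textbf{The interaction in a coherent state}]\label{lem:variance}\mbox{}\\
If $f\otimes f\in\cQ(w)$, then $\xi(f)\in\cQ(\bW)$ and
\begin{equation}\label{eq:mean}
\ps{\bW}_f:=\ps{\xi(f),\bW\xi(f)}=\tfrac12\ps{f\otimes f,w\,f\otimes f}.
\end{equation}
If $w$ is bounded and $\psi=w\,f\otimes f$, then
\begin{equation}\label{eq:variance}
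\big\|(\bW-\ps{\bW}_f)\xi(f)\big\|^2=\tfrac12\|\psi\|^2+\sum_\ell|\ps{f\otimes u_\ell,\psi}|^2.
\end{equation}
\end{lemma}

\begin{proof}
The $n$-particle sector contributes $\ps{f\otimes f,w\,f\otimes f}\,e^{-\|f\|^2}\binom n2\|f\|^{2n-4}/n!$ to the form, and summing over $n\geq2$ gives~\eqref{eq:mean}. For bounded $w$ we have $\bW\xi(f)=\frac12\sum_{k,\ell}\psi_{k\ell}\,a_k^\dagger a_\ell^\dagger\,\xi(f)$, with $\psi_{k\ell}=\ps{u_k\otimes u_\ell,\psi}$. In terms of $c_k=a_k-f_k$, this reads
$$(\bW-\ps{\bW}_f)\xi(f)=\tfrac12\sum_{k,\ell}\psi_{k\ell}\,c_k^\dagger c_\ell^\dagger\,\xi(f)+\sum_\ell\ps{f\otimes u_\ell,\psi}\,c_\ell^\dagger\,\xi(f).$$
The $c_k$ satisfy the canonical commutation relations and annihilate $\xi(f)$. Hence the two terms are orthogonal, and their squared norms are those in~\eqref{eq:variance}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The free Gibbs state as a Gaussian mixture}\label{sec:free}
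%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mu_0$ be the law of $u=\sum_j\alpha_ju_j$, where the $\alpha_j$ are independent complex Gaussian variables with densities $(\lambda_j/\pi)e^{-\lambda_j|\alpha_j|^2}$. From now on $\E$ denotes integration against $\mu_0$, except in Section~\ref{sec:BL} where the probability space is arbitrary. Since $\E\sum_j\lambda_j^{1-p}|\alpha_j|^2=\tr h^{-p}$, the measure is carried by the Hilbert space $\gH^{1-p}$ on which this sum is finite. For $p=1$ this space is $\gH$, and Minkowski's inequality gives
\begin{equation}\label{eq:moments}
\E\|u\|^{2k}\leq k!\,(\tr h^{-1})^k.
\end{equation}
For any $p$ and any $g\in\gH$, the series $\ps{g,u}=\sum_j\overline{g_j}\alpha_j$ converges in $L^2(\mu_0)$, and $\E|\ps{g,u}|^2=\ps{g,h^{-1}g}$.

The coordinates of $u\otimes u$ in the basis $(e_{ij})$ are $X_{ii}=\alpha_i^2$ and $X_{ij}=\sqrt2\,\alpha_i\alpha_j$. They are orthogonal in $L^2(\mu_0)$ by phase invariance, and $\E|X_{ij}|^2=2/(\lambda_i\lambda_j)$. Hence, for vectors $y_{ij}$ in any Hilbert space,
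\begin{equation}\label{eq:isometry}
\E\Big\|\sum_{i\leq j}X_{ij}\,y_{ij}\Big\|^2=2\sum_{i\leq j}\frac{\|y_{ij}\|^2}{\lambda_i\lambda_j},
\end{equation}
and the series converges in $L^2(\mu_0)$ whenever the right side is finite.

The mean occupation numbers of the free gas are $n_j=(e^{\lambda_j/T}-1)^{-1}$. By~\eqref{eq:hyp} we have $\sum_j(1+\lambda_j)n_j<\infty$ for every $T$, so that
\begin{equation}\label{eq:Z0}
Z_\lambda(T)\leq Z_0(T)=\prod_j\big(1-e^{-\lambda_j/T}\big)^{-1}<\infty.
\end{equation}
We damp the high modes of $u$ by setting
$$\theta_j=\sqrt{\lambda_jn_j/T},\qquad v_T=\sum_j\theta_j\alpha_ju_j,\qquad \xi_T=\xi\big(\sqrt T\,v_T\big).$$
Then $0<\theta_j\leq1$, and $\theta_j\to1$ as $T\to\infty$ for each $j$. The $j$-th coordinate of $\sqrt T\,v_T$ has variance $n_j$. Therefore $v_T\in\cQ(h)\subset\gH$ almost surely, whatever the value of $p$. The next formula goes back to Glauber and Sudarshan~\cite{Glauber,Sudarshan}.

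\begin{lemma}[\textbf{Coherent-state representation}]\label{lem:P}\mbox{}\\
For every $T>0$,
\begin{equation}\label{eq:P}
\boxed{\Gamma_{0,T}=\E\proj{\xi_T}.}
\end{equation}
\end{lemma}

\begin{proof}
The component of $\xi(f)$ on the basis vector with occupation numbers $(m_j)$ is $\prod_je^{-|f_j|^2/2}f_j^{m_j}/\sqrt{m_j!}$, and each factor has modulus at most one. For $f=\sqrt T\,v_T$ the factors are independent, and
$$\E\bigg[e^{-|f_j|^2}\frac{f_j^{\,m}\,\overline{f_j}^{\,m'}}{\sqrt{m!\,m'!}}\bigg]=\frac{\delta_{mm'}\,n_j^m}{(1+n_j)^{m+1}}=\delta_{mm'}\big(1-e^{-\lambda_j/T}\big)e^{-m\lambda_j/T}.$$
The product over $j$ is the corresponding matrix element of $\Gamma_{0,T}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The mean-field limit: statements}\label{sec:statements}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By~\eqref{eq:hyp} and~\eqref{eq:isometry}, the limit
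\begin{equation}\label{eq:Y}
Y:=\lim_{K\to\infty}w^{1/2}(P_Ku)^{\otimes2}=\sum_{i\leq j}X_{ij}\,w^{1/2}e_{ij}
\end{equation}
exists in $L^2(\mu_0)$. We define
$$\boxed{F=\tfrac12\|Y\|^2,\qquad z_r=\E\,e^{-F}\in(0,1],\qquad d\mu=z_r^{-1}e^{-F}d\mu_0.}$$
If $p=1$, then $F(u)=\frac12\ps{u\otimes u,w\,u\otimes u}$ almost surely, because $w^{1/2}$ is closed. For $p>1$, the hypothesis of~\cite{LNR15} is
\begin{equation}\label{eq:smooth}
0\leq w\leq C\,h^{1-p'}\otimes h^{1-p'}\qquad\text{for some }p'>p.
\end{equation}
It implies the second condition in~\eqref{eq:hyp}. It also makes $w^{1/2}$ continuous on $\gH^{1-p}\otimes_s\gH^{1-p}$, so that the same formula for $F$ holds. In both cases, $\mu$ is the measure of~\cite{LNR15}.

Let $L\subset\gH$ be a subspace of finite dimension $d$, with orthogonal projection $\Pi_L$, and let $b$ be a bounded continuous function on $L$. Its anti-Wick quantization at scale $1/T$ is the operator
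$$\bB_{1/T}=\bigg(\frac{T^d}{\pi^d}\int_Lb(z)\,\proj{\xi(\sqrt Tz)}\,dz\bigg)\otimes1\qquad\text{on }\cF(\gH)\simeq\cF(L)\otimes\cF(L^\perp).$$
It equals the identity for $b=1$, hence $\|\bB_{1/T}\|\leq\|b\|_\infty$. A probability measure $\nu$ on $\gH^{1-p}$ is the \emph{de Finetti measure} at scale $1/T$ of a family of states if the expectation of $\bB_{1/T}$ converges to $\int b(\Pi_Lu)\,d\nu(u)$ for all $L$ and $b$. There is at most one such measure, since the laws of the $P_Ku$ determine $\nu$.

\begin{theorem}[\textbf{The trace-class case}]\label{thm:1}\mbox{}\\
Assume~\eqref{eq:hyp} with $p=1$, and let $T\to\infty$ with $\lambda T\to1$. Then
\begin{equation}\label{eq:CVZ}
\boxed{\frac{Z_\lambda(T)}{Z_0(T)}\to z_r.}
\end{equation}
The de Finetti measure of $\Gamma_{\lambda,T}$ at scale $1/T$ is $\mu$, that is,
\begin{equation}\label{eq:CVAW}
\boxed{\tr\big(\bB_{1/T}\Gamma_{\lambda,T}\big)\to\int b(\Pi_Lu)\,d\mu(u)}
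\end{equation}
for all $L$ and $b$ as above. For every $k\geq1$,
\begin{equation}\label{eq:CVDM}
\boxed{\frac{k!}{T^k}\Gamma_{\lambda,T}^{(k)}\to\int\proj{u^{\otimes k}}\,d\mu(u)\quad\text{in trace norm.}}
\end{equation}
\end{theorem}

\begin{theorem}[\textbf{The general case}]\label{thm:p}\mbox{}\\
Assume~\eqref{eq:hyp} with $1<p<\infty$, and let $T\to\infty$ with $\lambda T\to1$. Then~\eqref{eq:CVZ} and~\eqref{eq:CVAW} hold, and
\begin{equation}\label{eq:CVp}
\boxed{\frac1T\,\Gamma^{(1)}_{\lambda,T}\to\gamma:=\int\proj{u}\,d\mu(u)\quad\text{in the norm of }\gS^p.}
\end{equation}
Here $\gamma$ is the operator with quadratic form $\int|\ps{g,u}|^2d\mu(u)\leq z_r^{-1}\ps{g,h^{-1}g}$.
\end{theorem}

Theorem~\ref{thm:1} is~\cite[Thm.~5.3]{LNR15}. Theorem~\ref{thm:p} contains~\cite[Thm.~5.4]{LNR15}, where~\eqref{eq:smooth} is assumed. Like that result, it makes no claim about $k\geq2$.

\begin{remark}[Conventions]\mbox{}\\
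The factor $1/2$ in $F$ is dictated by~\eqref{eq:mean}. It appears in the introduction and in the proofs of~\cite{LNR15}, although some displays there omit it. Similarly, letting $\bB_{1/T}$ act as the identity on $\cF(L^\perp)$ is the convention used in~\cite[Sec.~6]{LNR15}, where $\bB_{1/T}$ is tested against the state localized in $L$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Berezin--Lieb inequality with remainder}\label{sec:BL}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The inequalities of Berezin and Lieb~\cite{Berezin,Lieb-spin} start from a decomposition of the identity into pure states. Here we decompose a reference state instead. The Fock space structure plays no role in this section.

\begin{theorem}[\textbf{Perturbing a mixture of pure states}]\label{thm:BL}\mbox{}\\
Let $A$ be a self-adjoint operator and $\xi$ a random unit vector such that $e^{-A}=\E\proj{\xi}$. Let $H$ be self-adjoint and bounded from below, and assume that $\xi\in\cQ(A)\cap\cQ(H)$ almost surely. Set
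$$U(\xi)=\ps{\xi,H\xi}-\ps{\xi,A\xi},\qquad\rho=e^{-H},\qquad\sigma=\E\big[e^{-U(\xi)}\proj{\xi}\big].$$
Then
\begin{equation}\label{eq:BL}
\E\,e^{-U(\xi)}\leq\tr\rho.
\end{equation}
If moreover $H\geq A$, then
\begin{equation}\label{eq:remainder}
\boxed{\|\rho-\sigma\|_1^2\leq4\,\big(\tr\rho-\tr\sigma\big).}
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma=e^{-A}$ and $R_t=(\Gamma+t)^{-1}$ for $t>0$. Since $\Gamma$ is injective,
\begin{equation}\label{eq:one}
\int_0^\infty R_t\Gamma R_t\,dt=1.
\end{equation}
Fix a unit vector $\xi\in\cQ(A)\cap\cQ(H)$ and let $c=e^{U(\xi)}$. Expanding the square in $\|S^{-1/2}\xi-S^{1/2}R_t\xi\|^2\geq0$, with $S=c\rho+t=R_t^{-1}+c\rho-\Gamma$, we find
\begin{equation}\label{eq:square}
\ps{\xi,(\Gamma+t)^{-1}\xi}-\ps{\xi,(c\rho+t)^{-1}\xi}\leq\ps{R_t\xi,(c\rho-\Gamma)R_t\xi}.
\end{equation}
We integrate over $t>0$, using $\log x=\int_0^\infty\big(\frac1{1+t}-\frac1{x+t}\big)dt$ and the spectral theorem. Fubini's theorem applies because this integrand has a constant sign for each $x$ and $\xi$ lies in both form domains. The left side of~\eqref{eq:square} gives
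$$\ps{\xi,\log(c\rho)\xi}-\ps{\xi,\log(\Gamma)\xi}=\log c-U(\xi)=0.$$
By~\eqref{eq:one}, we are left with
\begin{equation}\label{eq:pointwise}
e^{-U(\xi)}\leq\int_0^\infty\ps{R_t\xi,\rho\,R_t\xi}\,dt.
\end{equation}
The expectation of the right side is $\int_0^\infty\tr(\rho\,R_t\Gamma R_t)\,dt=\tr\rho$. This proves~\eqref{eq:BL}.

Now let $H\geq A$, so that $\tr\sigma\leq\tr\rho\leq1$ by~\eqref{eq:BL} and~\eqref{eq:minmax}. Put $s=\frac12\|\rho-\sigma\|_1\leq1$ and $B=s\sgn(\sigma-\rho)$. We use~\eqref{eq:BL} for $H-B$, then~\eqref{eq:GT}, together with $1+x\leq e^x\leq1+x+x^2$ for $|x|\leq1$:
$$\tr\sigma(1+B)\leq\E\,e^{-U(\xi)+\ps{\xi,B\xi}}\leq\tr e^{-H+B}\leq\tr\big(\rho\,e^B\big)\leq\tr\rho(1+B)+s^2.$$
Since $\tr(\sigma-\rho)B=2s^2$, this says that $s^2\leq\tr\rho-\tr\sigma$.
\end{proof}

\begin{remark}[Relation to known inequalities]\mbox{}\\
For matrices, \eqref{eq:BL} is a consequence of Lieb's concavity theorem and~\eqref{eq:pointwise} is the rank-one case of his three-matrix inequality~\cite{Lieb-WYD}. The proof above shows that this case only requires the tangent-line bound for the operator logarithm (see, e.g.,~\cite[Lem.~6]{AE}), which is the integrated form of~\eqref{eq:square}.
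\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The mean-field limit: proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Unless stated otherwise, limits are taken as $T\to\infty$ and $\lambda T\to1$. We write $Z_\lambda$ for $Z_\lambda(T)$. In view of Lemma~\ref{lem:P}, we shall apply Theorem~\ref{thm:BL} with $\xi=\xi_T$ and
$$A=\bH_0/T+\log Z_0,\qquad H=\bH_\lambda/T+\log Z_0\geq A.$$
With $F_T:=(\lambda/T)\ps{\xi_T,\bW\xi_T}$, this means
$$\rho=\frac{Z_\lambda}{Z_0}\,\Gamma_{\lambda,T},\qquad\sigma=\E\big[e^{-F_T}\proj{\xi_T}\big].$$
Steps 1 and 2 show that $\tr\rho\to z_r$ and $\|\rho-\sigma\|_1\to0$, for every $p\geq1$. Steps 3 to 5 deduce the convergence of the observables.

\subsubsection*{\bf Step 1: the classical weight}
By~\eqref{eq:isometry}, the vectors $w^{1/2}(P_Kv_T)^{\otimes2}$ converge in $L^2(\mu_0)$ as $K\to\infty$, hence almost surely along a subsequence. Since $w^{1/2}$ is closed, we have almost surely $v_T\otimes v_T\in\cQ(w)$ and
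$$Y_T:=w^{1/2}\,v_T\otimes v_T=\sum_{i\leq j}\theta_i\theta_j\,X_{ij}\,w^{1/2}e_{ij}.$$
Thus $\xi_T\in\cQ(\bW)$ by Lemma~\ref{lem:variance}. Also $\xi_T\in\cQ(\bH_0)$ almost surely, because $\E\ps{\xi_T,\bH_0\xi_T}=\sum_j\lambda_jn_j<\infty$. So Theorem~\ref{thm:BL} applies.

By~\eqref{eq:isometry} and dominated convergence, $Y_T\to Y$ in $L^2(\mu_0)$. Using~\eqref{eq:mean}, we conclude that
\begin{equation}\label{eq:FT}
F_T=\frac{\lambda T}2\|Y_T\|^2\to F\quad\text{in }L^1(\mu_0),\qquad\tr\sigma=\E\,e^{-F_T}\to z_r.
\end{equation}

\subsubsection*{\bf Step 2: the partition function and the state}
We claim that
\begin{equation}\label{eq:upper}
\limsup\,\tr\rho\leq z_r.
\end{equation}
Fix $M$ and consider the finite-rank operator
$$w'=\sum_{i\leq j\leq M}\proj{w^{1/2}e_{ij}}.$$
For $x\in\cQ(w)$ we have $\ps{x,w'x}=\|P_M^{\otimes2}w^{1/2}x\|^2$, hence $0\leq w'\leq w$. Let $\bW'$ be the second quantization of $w'$, and put $V'=\lambda\bW'/T$ and $m=\ps{\xi_T,V'\xi_T}$. The operator $V'$ is bounded on each $n$-particle sector. Applying~\eqref{eq:minmax} and~\eqref{eq:GT} sector by sector gives $\tr\rho\leq\tr(\Gamma_{0,T}\,e^{-V'})$. By~\eqref{eq:P}, and since $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$,
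\begin{equation}\label{eq:Lip}
\tr\big(\Gamma_{0,T}\,e^{-V'}\big)=\E\ps{\xi_T,e^{-V'}\xi_T}\leq\E\,e^{-m}+\E\big\|(V'-m)\xi_T\big\|.
\end{equation}

We estimate the last term by the triangle inequality. According to~\eqref{eq:variance}, each of the finitely many summands $\proj{\phi}$ of $w'$ contributes
\begin{equation}\label{eq:rankone}
\lambda\,\E\bigg[|\ps{\phi,v_T\otimes v_T}|\Big(\tfrac12\|\phi\|^2+T\sum_\ell|\ps{v_T\otimes u_\ell,\phi}|^2\Big)^{1/2}\bigg].
\end{equation}
The coordinates of $v_T$ have variance at most $1/\lambda_1$, so that
$$\E|\ps{\phi,v_T\otimes v_T}|^2\leq\frac{2\|\phi\|^2}{\lambda_1^2},\qquad\E\sum_\ell|\ps{v_T\otimes u_\ell,\phi}|^2\leq\frac{\|\phi\|^2}{\lambda_1}.$$
By the Cauchy--Schwarz inequality, \eqref{eq:rankone} is $O(\lambda\sqrt T)$ and tends to zero. On the other hand, $m=\frac{\lambda T}2\|P_M^{\otimes2}Y_T\|^2$ by~\eqref{eq:mean}, and $Y_T\to Y$. Therefore
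$$\limsup\,\tr\rho\leq\E\exp\big(-\tfrac12\|P_M^{\otimes2}Y\|^2\big),$$
and~\eqref{eq:upper} follows by letting $M\to\infty$.

Inserting~\eqref{eq:FT} and~\eqref{eq:upper} in~\eqref{eq:remainder}, we obtain
\begin{equation}\label{eq:state}
\boxed{\frac{Z_\lambda}{Z_0}=\tr\rho\to z_r,\qquad\|\rho-\sigma\|_1\to0.}
\end{equation}
This proves~\eqref{eq:CVZ}. It also shows that $\Gamma_{\lambda,T}-\int\proj{\xi_T}\,d\mu$ tends to zero in trace norm.

\subsubsection*{\bf Step 3: the de Finetti measure}
A coherent state factorizes as $\xi(f)=\xi(\Pi_Lf)\otimes\xi(f-\Pi_Lf)$. Hence, by~\eqref{eq:coh} and a change of variables,
$$\ps{\xi_T,\bB_{1/T}\,\xi_T}=\pi^{-d}\int_Lb\big(\Pi_Lv_T+z/\sqrt T\big)\,e^{-\|z\|^2}dz.$$
For $g\in\gH$ we have $\E|\ps{g,u}-\ps{g,v_T}|^2=\sum_j(1-\theta_j)^2|g_j|^2/\lambda_j\to0$, so $\Pi_Lv_T\to\Pi_Lu$ in probability. The expression above is thus bounded by $\|b\|_\infty$ and converges in probability to $b(\Pi_Lu)$. With~\eqref{eq:FT} we get $\tr(\bB_{1/T}\,\sigma)\to\E[e^{-F}b(\Pi_Lu)]$, and~\eqref{eq:state} turns this into~\eqref{eq:CVAW}.

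\subsubsection*{\bf Step 4: all density matrices for $p=1$}
Here $v_T\to u$ in $\gH$ and $\|v_T\|\leq\|u\|$, almost surely. By~\eqref{eq:coh}, \eqref{eq:moments} and dominated convergence,
\begin{equation}\label{eq:sigmak}
\frac{k!}{T^k}\,\sigma^{(k)}=\E\big[e^{-F_T}\proj{v_T^{\otimes k}}\big]\to\E\big[e^{-F}\proj{u^{\otimes k}}\big]\quad\text{in trace norm.}
\end{equation}
To pass from $\sigma$ to $\rho$, we split the sum~\eqref{eq:DM} at $n=k+RT$, with $R>0$. For $n\leq k+RT$ we use $\sum_n\|\rho_n-\sigma_n\|_1\leq\|\rho-\sigma\|_1$. For $n>k+RT$ we use
$$\binom nk\leq\frac{k+1}{RT}\binom n{k+1},\qquad\|\rho_n-\sigma_n\|_1\leq\tr\rho_n+\tr\sigma_n\leq2\tr(\Gamma_{0,T})_n,$$
where the last bound follows from~\eqref{eq:minmax} and from $\sigma\leq\Gamma_{0,T}$. Since $(k+1)!\tr\Gamma_{0,T}^{(k+1)}=T^{k+1}\E\|v_T\|^{2k+2}$ by~\eqref{eq:coh} and~\eqref{eq:P}, the result is
$$\frac{k!}{T^k}\big\|\rho^{(k)}-\sigma^{(k)}\big\|_1\leq\Big(R+\frac kT\Big)^k\|\rho-\sigma\|_1+\frac2R\,\E\|u\|^{2k+2}.$$
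The right side vanishes when $T\to\infty$ and then $R\to\infty$. Combining this with~\eqref{eq:sigmak} and dividing by $\tr\rho\to z_r$ gives~\eqref{eq:CVDM}. Theorem~\ref{thm:1} is proved.\qed

\subsubsection*{\bf Step 5: the one-particle density matrix for $p>1$}
As in~\cite[Sec.~8]{LNR15}, we perturb $h$ by an operator of rank one. Let $\gamma_T=\Gamma^{(1)}_{\lambda,T}/T$, which is trace-class since $\tr\rho_n\leq\tr(\Gamma_{0,T})_n$. Fix $J$ and $f\in P_J\gH$ with $\ps{f,h^{-1}f}=1$, so that $\proj f\leq h$. For $|t|\leq1/2$ set $h^{[t]}=h-t\proj f$, and let $\bH^{[t]}_\lambda$ and $Z^{[t]}_\lambda$ be the associated Hamiltonian and partition function. Since $h/2\leq h^{[t]}\leq3h/2$, the form domain of $\bH^{[t]}_\lambda$ does not depend on $t$. If $\Psi$ is a normalized eigenvector of $\bH_\lambda$ with eigenvalue $E$, Jensen's inequality and $e^x\geq1+x$ give
$$\ps{\Psi,e^{-\bH_\lambda^{[t]}/T}\Psi}\geq e^{-E/T}\Big(1+\frac tT\big\langle\Psi,\dG(\proj f)\Psi\big\rangle\Big).$$
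Summing over an eigenbasis, we get
\begin{equation}\label{eq:FH}
1+t\ps{f,\gamma_Tf}\leq Z^{[t]}_\lambda/Z_\lambda.
\end{equation}

The operator $h^{[t]}$ differs from $h$ only on $P_J\gH$, where its eigenvalues $\lambda_1(t)\leq\dots\leq\lambda_J(t)$ have product $(1-t)\lambda_1\cdots\lambda_J$. By~\eqref{eq:Z0},
\begin{equation}\label{eq:freeratio}
\frac{Z_0^{[t]}}{Z_0}=\prod_{j\leq J}\frac{1-e^{-\lambda_j/T}}{1-e^{-\lambda_j(t)/T}}\to\frac1{1-t}.
\end{equation}
For $t\geq0$ this ratio is at most its limit, because $\lambda_j(t)\leq\lambda_j$ and $(1-e^{-x})/x$ is decreasing. Taking $t=1/2$ in~\eqref{eq:FH} and using $Z^{[t]}_\lambda\leq Z^{[t]}_0\leq2Z_0$, we obtain $\ps{f,\gamma_Tf}\leq4Z_0/Z_\lambda$. As $J$ and $f$ are arbitrary,
\begin{equation}\label{eq:dom}
0\leq\gamma_T\leq4\,(Z_0/Z_\lambda)\,h^{-1}.
\end{equation}

Next, the pair $(h^{[t]},w)$ satisfies~\eqref{eq:hyp}, since $(h^{[t]})^{-1}\leq2h^{-1}$. Its Gaussian measure is $(1-t)e^{t|\ps{f,u}|^2}d\mu_0$, and~\eqref{eq:Y} shows that its nonlinear energy is again $F$. We may therefore apply~\eqref{eq:CVZ} to both pairs. Together with~\eqref{eq:FH} and~\eqref{eq:freeratio}, this gives
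$$\limsup\;t\ps{f,\gamma_Tf}\leq\int\big(e^{t|\ps{f,u}|^2}-1\big)\,d\mu(u).$$
Dividing by $|t|$ and letting $t\to0$ from each side, we find $\ps{f,\gamma_Tf}\to\ps{f,\gamma f}$. By polarization, $P_J(\gamma_T-\gamma)P_J\to0$ for every $J$.

Finally, $h^{1/2}(\gamma_T-\gamma)h^{1/2}$ stays bounded in operator norm, by~\eqref{eq:dom} and~\eqref{eq:CVZ}. H\"older's inequality then gives
$$\|\gamma_T-\gamma\|_p\leq\|P_J(\gamma_T-\gamma)P_J\|_p+C\,\|h^{-1/2}\|_{2p}\,\|(1-P_J)h^{-1/2}\|_{2p}.$$
Letting $T\to\infty$ and then $J\to\infty$ proves~\eqref{eq:CVp}, and with it Theorem~\ref{thm:p}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Contact interactions}\label{sec:contact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorems of~\cite{LNR15} are stated for self-adjoint $w$, but the examples there include $w=\delta(x-y)$ in one dimension. This form is not closable on $L^2$, and no nonzero bounded operator $w'\geq0$ lies below it. We cover it by spending a little kinetic energy in Step 2. Below, $h_1+h_2=h\otimes1+1\otimes h$.

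\begin{proposition}[\textbf{Interactions given by a form}]\label{prop:contact}\mbox{}\\
Theorem~\ref{thm:1} remains true if $w$ is a non-negative quadratic form on $\cQ(h_1+h_2)$ that satisfies~\eqref{eq:hyp} with $p=1$, and $w\leq C(h_1+h_2)^s$ for some $0<s<1$.
\end{proposition}

\begin{proof}
Write $\ps{x,wx}=\|Dx\|^2$, with $D$ a bounded map from $\cQ(h_1+h_2)$ to some Hilbert space, and replace $w^{1/2}$ by $D$ in the definitions. On each sector $\bH_0\leq\bH_\lambda\leq C_n\bH_0$, so the form of $\bH_\lambda$ is closed. Step 1 holds with the continuity of $D$ in place of the closedness of $w^{1/2}$, since $v_T\in\cQ(h)$. Steps 3 and 4 are unchanged. It remains to prove~\eqref{eq:upper}.

Take $\Lambda=T^a$ with $1<a<1/s$, and $\eta=\Lambda^{(s-1)/3}\to0$. Let $P$ be the spectral projection of $h$ on $[0,\Lambda]$, let $\kappa=h(1-P)$, and put
$$w'=(1-\eta)\,P^{\otimes2}wP^{\otimes2},\qquad\text{so that}\quad\|w'\|\leq C(2\Lambda)^s.$$
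Define $\bW'$, $V'$ and $m$ from $w'$ as in Step 2. On the range of $1-P^{\otimes2}$ we have $(h_1+h_2)^s\leq2\eta^3(\kappa_1+\kappa_2)$. The inequality $\|x+y\|^2\geq(1-\eta)\|x\|^2-\eta^{-1}\|y\|^2$ thus gives
$$w\geq w'-2C\eta^2(\kappa_1+\kappa_2).$$
Summing over pairs, we find for large $T$ that $\bH_\lambda\geq\dG(h-\kappa/2)+\lambda\bW'$ on all sectors with $n\leq T/\eta$. On these sectors we use~\eqref{eq:minmax} and~\eqref{eq:GT}, and we note that $e^{-\dG(h-\kappa/2)/T}-e^{-\bH_0/T}\geq0$ and $e^{-V'}\leq1$. On the other sectors we use $\tr\rho_n\leq\tr(\Gamma_{0,T})_n$ and Markov's inequality. With $Z_0'$ the free partition function of $h-\kappa/2$, the outcome is
$$\tr\rho\leq\tr\big(\Gamma_{0,T}\,e^{-V'}\big)+\Big(\frac{Z_0'}{Z_0}-1\Big)+\eta\tr h^{-1}.$$
The last two terms tend to zero, because for large $T$
$$0\leq\log\frac{Z_0'}{Z_0}\leq2\sum_{\lambda_j>\Lambda}e^{-\lambda_j/(2T)}\leq2\Lambda e^{-\Lambda/(2T)}\tr h^{-1}.$$
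The first term is bounded by~\eqref{eq:Lip}. Here $m=(1-\eta)\frac{\lambda T}2\|D(Pv_T)^{\otimes2}\|^2$ converges to $F$ in $L^1(\mu_0)$, by~\eqref{eq:isometry}. From~\eqref{eq:variance} and $(w')^2\leq\|w'\|\,w'$ we get
$$\|(V'-m)\xi_T\|^2\leq\lambda\|w'\|\,\big(T^{-1}+2\|u\|^2\big)\,m.$$
Since $\lambda\|w'\|=O(T^{as-1})\to0$, the Cauchy--Schwarz inequality shows that $\E\|(V'-m)\xi_T\|\to0$. This proves~\eqref{eq:upper}.
\end{proof}

\begin{example}[One-dimensional gases]\mbox{}\\
Let $h>0$ be $-d^2/dx^2+c$ on a bounded interval, with Dirichlet, Neumann or periodic boundary conditions, or $-d^2/dx^2+|x|^r$ on $\R$ with $r>2$. Then $\tr h^{-1}<\infty$. Let $w=W(x-y)$, with $W$ a finite positive measure such as $\delta_0$. The Sobolev inequality $\|g\|_{L^\infty}^2\leq C\|g\|\,\|h^{1/2}g\|$, summed over dyadic spectral pieces of $h$, gives $\|g\|_{L^\infty}^2\leq C_s\ps{g,h^sg}$ for every $s>1/2$. Hence $w\leq C_sW(\R)(h_1+h_2)^s$. The function $G(x)=\sum_j|u_j(x)|^2/\lambda_j$ is bounded by the same inequality, and it is integrable. Therefore
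$$\tr(w\,h^{-1}\otimes h^{-1})\leq\iint W(x-y)G(x)G(y)\,dx\,dy<\infty.$$
Both conditions survive the addition of a bounded non-negative function to $W$. Proposition~\ref{prop:contact} thus applies, with $F(u)=\frac12\iint W(x-y)|u(x)|^2|u(y)|^2\,dx\,dy$. For $W=\delta_0$, the limit is the Gibbs measure of the defocusing cubic Schr\"odinger equation.
\end{example}

\end{document}
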